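\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\lv}{\mathbf{0}}
\newcommand{\rv}{\mathbf{1}}
\newcommand{\iv}[1]{\llbracket #1\rrbracket}
\newcommand{\bst}[1]{T\langle #1\rangle}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\localconv}{\overset{\ell.\mathrm{a.s.}}{\longrightarrow}}

\title{Limits of Mallows trees for every sequence of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corsini proved that the binary search tree of a Mallows permutation with fixed parameter $q<1$ converges locally, almost surely, to a redwood tree.
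We determine the local limit for every sequence of parameters and every coupling of the trees, with error bounds that are uniform in $q$ and of optimal order in the size.
We then find the sharp radius up to which the limit describes the finite tree.

Beyond the Mallows model, we give a necessary and sufficient condition for local limits to commute with the construction of binary search trees.
All positive recurrent regenerative permutations satisfy it.
We also describe the rooted, metric and subtree size limits of Mallows trees in all regimes.
These results answer the two open problems in Corsini's article.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The Mallows tree $T_{n,q}$ is the binary search tree of a Mallows permutation of size $n$ and parameter $q$.
It was introduced by Evans, Gr\"ubel and Wakolbinger~\cite{EGW}, and interpolates between a path ($q=0$) and the classical random binary search tree ($q=1$).
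Addario-Berry and Corsini~\cite{AC} showed that its height has order $n(1-q)+\log n$ for $q\in[0,1]$.

For fixed $q<1$, Corsini~\cite{Cor} proved that $T_{n,q}$ has an almost-sure local limit, working in a particular coupling of the trees.
The limit is the \textit{redwood tree} of the two-sided infinite Mallows permutation, so that the limit of the trees is the tree of the limit.
He also found the limits for three other topologies, and left two problems open.
The first is to treat $q=1$ and parameters $q=q_n$ depending on $n$.
The second is to extend the results to the regenerative permutations of Pitman and Tang~\cite{PT}.
For the single value $q=1$, the local limit is known from the theory of fringe trees of Aldous~\cite{Ald}; see also~\cite{Dev91,HJ}.

We solve both problems and sharpen the local limit theorem in three ways.
Theorem~\ref{thm:conv} covers all parameters and all couplings, at the optimal rate.
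Theorem~\ref{thm:range} determines how fast the radius of the neighbourhoods may grow, a type of question studied for Galton--Watson trees by Stufler~\cite{Stu}.
Theorem~\ref{thm:swap} shows that the limit of the trees is not always the tree of the limit, and says exactly when this can be guaranteed.

\medskip

The regeneration times of a Mallows permutation become very rare as $q\to1$, and we do not use them.
We replace the permutation by a different one, generated by independent exponential clocks, whose tree has the same law.
The ingredients of this construction are classical.
Trees built from priorities are the Cartesian trees of Vuillemin~\cite{Vui}, weighted random priorities appear in the treaps of Seidel and Aragon~\cite{SA}, and records with geometric weights go back to Yang~\cite{Yan}.
For $q=1$, it is the representation with which Devroye~\cite{Dev91} studied local counts.

\subsection{Main results}\label{sec:main}

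A Mallows permutation with parameter $q\in(0,\infty)$ equals $\sigma$ with probability proportional to $q^{\mathrm{Inv}(\sigma)}$, where $\mathrm{Inv}$ counts inversions.
The values $q=0$ and $q=\infty$ give the increasing and the decreasing permutation.
We write $\bst{\sigma}$ for the binary search tree obtained by inserting $\sigma(1),\sigma(2),\ldots$ in turn.
We also let $\iv{i,j}=\{i,\ldots,j\}$ and $[k]_q=1+q+\cdots+q^{k-1}$.

A \textit{binary tree} is a tree, finite or infinite, whose edges are oriented from parent to child and labelled left or right.
Each vertex has at most one parent, one left child and one right child.
The ball $B_r(v,T)$ of radius $r$ around $v$ is considered up to isomorphism, together with its centre, orientations and labels.
An \textit{$r$-test} is a function $f$ from the finite set of such balls to $[0,1]$.
For a finite tree $T$, let
\begin{align*}
A_f(T):=\frac{1}{|T|}\sum_{v\in T}f\big(B_r(v,T)\big)\,.
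\end{align*}
Trees $T_n$ \textit{converge locally} to a random pointed tree $(o,Y)$ if $A_f(T_n)\to\expec f(B_r(o,Y))$ for every $r$ and every $r$-test $f$.
We write $\localconv$ when this happens almost surely.
Forgetting orientations and labels gives the convergence used in~\cite{Cor}.

All our local limits are trees of orders.
Let $\prec$ be a total order on an interval $I\subseteq\bZ$, whose elements we call \textit{keys}.
We read $i\prec j$ as ``$i$ is inserted before $j$''.
Set
\begin{align*}
\ell(i):=\sup\{j<i:j\prec i\}\,,\qquad\rho(i):=\inf\{j>i:j\prec i\}\,,
\end{align*}
with $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$.
The graph $T(\prec)$ has vertex set $I$, and the parent of $i$ is the later, for $\prec$, of those among $\ell(i)$ and $\rho(i)$ that are finite.
A key is a left child if it is smaller than its parent, and a right child if it is larger.

Let $(E_i)_{i\in\bZ}$ be independent exponential variables of mean $1$.
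For $q\in(0,\infty)$, define
\begin{align}\label{eq:clocks}
i\prec_qj\quad\Longleftrightarrow\quad q^{-i}E_i<q^{-j}E_j\,.
\end{align}
Let $\prec_0$ be the usual order on $\bZ$ and $\prec_\infty$ its reverse.
Finally, put $Y_q:=T(\prec_q)$ and $\mu_f(q):=\expec f(B_r(0,Y_q))$.

\begin{thm}[Local limit for every sequence of parameters]\label{thm:conv}
Let $(q_n)$ be a sequence in $[0,\infty]$ and let the trees $T_{n,q_n}$ be coupled in any way.
If $q_n\to q\in[0,\infty]$, then
\begin{align*}
T_{n,q_n}\localconv(0,Y_q)\,.
\end{align*}
If $(q_n)$ does not converge in $[0,\infty]$, then almost surely the trees have no local limit.

Moreover, let $C_r=(r+2)2^{r+1}$.
For all $n,r\geq1$, $q\in[0,\infty]$, $t\geq0$ and every $r$-test $f$,
\begin{gather}
\big|\expec A_f(T_{n,q})-\mu_f(q)\big|\leq\frac{C_r}{n}\,,\label{eq:bias}\\
\prob\left(\big|A_f(T_{n,q})-\mu_f(q)\big|>\frac{C_r}{n}+\frac{5C_rt}{\sqrt{n}}\right)\leq2e^{-2t^2}\,.\label{eq:tail}
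\end{gather}
\end{thm}

We prove this in Section~\ref{sec:local limit}, where we also check that the orders $1/n$ and $1/\sqrt{n}$ cannot be improved.
In particular, the local limit does not depend on the speed at which $q_n$ tends to $1$.
The next result describes it.
We write $T^v$ for the subtree of $T$ formed by $v$ and its descendants.

\begin{thm}[Distribution of the limit]\label{thm:dist}
The tree $(0,Y_{1/q})$ is distributed as the mirror image of $(0,Y_q)$.
For $q\in[0,1]$ and any binary tree $t$ with $k\geq1$ vertices,
\begin{align}\label{eq:fringe}
\prob\big(Y_q^0=t\big)=p_k\,\prob\big(T_{k,q}=t\big)\,,\qquad\text{where}\quad p_k:=\frac{(1+q)q^k}{[k+1]_q[k+2]_q}\,.
\end{align}
In $Y_1$, every vertex has a parent and finitely many descendants.

For $q<1$, the tree $Y_q$ is a two-sided infinite path of right edges carrying independent left subtrees, which are Mallows trees given their sizes.
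Each has size $k$ with probability $q^k(1-q)$, except for one, which has size $k$ with probability $(k+1)q^k(1-q)^2$.
The vertex $0$ is uniform in the set formed by this subtree and the path vertex above it.
\end{thm}

The last paragraph is the description of Corsini's limit given in~\cite[Theorem~1.2]{Cor}.
Thus Theorem~\ref{thm:conv} contains~\cite[Theorem~1.1]{Cor}.
Theorem~\ref{thm:dist} is proved in Section~\ref{sec:dist}.

\medskip

The speed of $q_n$ becomes visible once the radius grows with $n$.
By symmetry we take $q_n\in[0,1]$.
Up to passing to a subsequence, we may assume that
\begin{align}\label{eq:regime}
\frac{n(1-q_n)}{s_n}\to a\quad\text{and}\quad\frac{\log n}{s_n}\to b=1-a\,,\qquad\text{where}\quad s_n:=n(1-q_n)+\log n\,.
\end{align}
Let $c_*=0.3733\ldots$ be the solution of $c\log(2e/c)=1$ in $(0,1)$, and let $U,U_1,U_2,\ldots$ be independent and uniform on $[0,1]$.

\begin{thm}[Range of the local limit]\label{thm:range}
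Assume~\eqref{eq:regime} and let $r_n/s_n\to x\in[0,\infty)$, with $(a,x)\neq(0,2)$.
If $V$ is a uniform vertex of $T_{n,q_n}$, then
\begin{align*}
\dtv\Big(B_{r_n}(V,T_{n,q_n}),B_{r_n}(0,Y_{q_n})\Big)\longrightarrow\Delta:=\prob\Big(2b+\min\big\{aU,\,a(1-U)+c_*b\big\}<x\Big)\,,
\end{align*}
where $\dtv$ is the total variation distance between the laws.
Furthermore, the convergence $A_{f_n}(T_{n,q_n})-\mu_{f_n}(q_n)\to0$ holds in probability for every sequence of $r_n$-tests $f_n$ if and only if $x\leq2b$.
\end{thm}

Section~\ref{sec:range} contains the proof.
When $n(1-q_n)=o(\log n)$, the distance jumps from $0$ to $1$ at radius $2\log n$.
When $n(1-q_n)/\log n\to\infty$, we have $\Delta=\min\{1,2x\}$.
So, for fixed $q<1$, the redwood tree is accurate exactly for radii $o(n)$.
The constant $c_*$ appears only between these two regimes.

\medskip

We now turn to general permutations $\sigma_n$ whose sizes tend to infinity.
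Choose a uniform value $V_n$ of $\sigma_n$, and let $i\prec^nj$ if $V_n+i$ appears before $V_n+j$ in $\sigma_n$.
We say that $(\sigma_n)$ \textit{converges} to a random order $\prec$ on $\bZ$ if $\prec^n$ converges in distribution to $\prec$ on every finite interval.
This is Borga's local convergence~\cite{Bor}, applied to $\sigma_n^{-1}$.
The limit is always \textit{stationary}, meaning that its law is invariant under translations.
Call a key $i$ a \textit{record} if $\rho(i)=+\infty$, and a \textit{low record} if $\ell(i)=-\infty$.

\begin{thm}[Criterion for the limit swap]\label{thm:swap}
For a stationary order $\prec$ on $\bZ$, the following are equivalent.
\begin{itemize}
\item[(i)] For every sequence $(\sigma_n)$ converging to $\prec$, the trees $\bst{\sigma_n}$ converge locally to $(0,T(\prec))$.
\item[(ii)] $\prob(0\text{ is a record})\cdot\prob(0\text{ is a low record})=0$.
\end{itemize}
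Condition {\rm(ii)} holds whenever $\prec$ is ergodic.
\end{thm}

To apply this, let $(\pi_k)_{k\geq1}$ be a stationary ergodic sequence of finite permutations, for instance an i.i.d.\ one, with $\expec|\pi_1|<\infty$.
Let $\Pi$ be the permutation of $\bN=\{1,2,\ldots\}$ that acts as $\pi_1,\pi_2,\ldots$ on consecutive intervals, called blocks.
Its stationary version $\Pi^*$ on $\bZ$ is obtained by extending the sequence to $k\in\bZ$, biasing its law by $|\pi_0|$, and placing $0$ uniformly in the block of $\pi_0$.
Let $\prec^*$ be the order in which the values appear in $\Pi^*$.

\begin{cor}[Local limit of regenerative trees]\label{cor:regen}
The tree $T(\prec^*)$ is the redwood tree of $\Pi^*$, and
\begin{align*}
\bst{\Pi(1),\ldots,\Pi(n)}\localconv\big(0,T(\prec^*)\big)\,.
\end{align*}
\end{cor}

Both results are proved in Section~\ref{sec:swap}.
There we also deduce the case of all positive recurrent regenerative permutations, and show that the assumption $\expec|\pi_1|<\infty$ cannot be dropped.

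\medskip

Our last statements concern the three other topologies of~\cite{Cor}, again for $q_n\in[0,1]$.
The vertices of a tree with a root are identified with words on $\{\lv,\rv\}$, where $\lv$ means left and $\rv$ means right.

\begin{thm}[Rooted limit]\label{thm:rooted}
Let $q_n\to q$.
For every $h$, the first $h$ levels of $T_{n,q_n}$ converge in distribution.
The limit is given by the tree of the Mallows permutation of $\bN$ if $q<1$, and by the complete binary tree if $q=1$.
\end{thm}

\begin{thm}[Metric limit]\label{thm:ghp}
Assume~\eqref{eq:regime}, and equip $T_{n,q_n}$ with its graph distance $d_n$ and the uniform probability measure.
For independent uniform vertices $V_1,\ldots,V_k$, we have in distribution
\begin{align*}
\big(d_n(V_i,V_j)/s_n\big)_{i<j}\longrightarrow\big(a|U_i-U_j|+4b\big)_{i<j}\,.
\end{align*}
If $b=0$, then $(T_{n,q_n},d_n/s_n)$ converges to $[0,1]$ with Lebesgue measure in the Gromov--Hausdorff--Prokhorov (GHP) topology, almost surely under any coupling.
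If $b>0$, then no deterministic rescaling of $d_n$ gives a compact GHP limit in distribution other than a point.
\end{thm}

For $\lambda\in[0,\infty)$, define a random function $\psi_\lambda$ on words as follows.
It equals $1$ at the root.
Given $\psi_\lambda(v)=y$, and independently for different $v$, the value $\psi_\lambda(v\lv)$ has density proportional to $e^{-\lambda z}$ on $[0,y]$, and $\psi_\lambda(v\rv)=y-\psi_\lambda(v\lv)$.
Let $\psi_\infty$ be the indicator function of $\{\rv^k:k\geq0\}$.

\begin{thm}[Subtree size limit]\label{thm:ssc}
If $n(1-q_n)\to\lambda\in[0,\infty]$, then the finite-dimensional distributions of $v\mapsto|T_{n,q_n}^v|/n$ converge to those of $\psi_\lambda$.
\end{thm}

These three theorems are proved in Section~\ref{sec:other}.
For $q=1$, the typical distance $4\log n$ is due to Mahmoud and Neininger~\cite{MN}, and the subtree size limit is treated by Gr\"ubel~\cite{Gru}.
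For finite $\lambda$, the function $\psi_\lambda$ is among the limits found by Corsini, Dubach and F\'eray~\cite{CDF} for a different model, that of permuton samples.

\section{Notation and background}\label{sec:background}

This section collects the basic properties of trees of orders, connects~\eqref{eq:clocks} to Mallows trees, and estimates depths.

\subsection{Trees of orders}\label{sec:orders}

The \textit{first} key of a set is its minimum for $\prec$.
The \textit{tree of an interval} $J$ is the tree of the restriction of $\prec$ to $J$.
A non-empty finite interval $J\subseteq I$ is a \textit{cell} if each of its (at most two) neighbours in $I$ precedes all the keys of $J$.

\begin{lemma}\label{lem:cells}
If $J$ is a cell with first key $k$, then $T(\prec)^k$ is the tree of $J$.
If $I$ is finite, then $T(\prec)$ is the binary search tree obtained by inserting the keys in the order $\prec$.
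\end{lemma}

\begin{proof}
For $i\in J\setminus\{k\}$, one of $\ell(i)$ and $\rho(i)$ lies in $J$.
If the other is finite and outside $J$, it is a neighbour of $J$, and so is the earlier of the two.
Hence $i$ has the same parent as in the tree of $J$.

Suppose that a key $j$ to the right of $J$ has $\ell(j)\in J$.
The right neighbour $j'$ of $J$ then satisfies $j'\prec\ell(j)\prec j$ and $\ell(j)<j'<j$, contradicting the definition of $\ell(j)$.
By symmetry, no key outside $J$ has its parent in $J$.
This proves the first claim.

For finite $I$, the keys on either side of the first key form a cell or the empty set.
The first claim then gives the usual recursion for binary search trees.
\end{proof}

In a finite tree, the keys strictly between $\ell(k)$ and $\rho(k)$ form the unique cell with first key $k$.
Thus the cells are the vertex sets of the subtrees $T^k$.
It follows that $k\neq i$ is an ancestor of $i$ if and only if $k$ is first in the interval with endpoints $k$ and $i$.
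It also follows that the first key of $\iv{i,j}$ is the highest vertex on the path from $i$ to $j$.

\begin{lemma}\label{lem:types}
A stationary order on $\bZ$ is almost surely of one of the following types.
\begin{itemize}
\item[(R)] There are no low records, and the set of records is unbounded in both directions.
For consecutive records $\kappa<\kappa'$, the key $\kappa'$ is the right child of $\kappa$, and its left subtree is the tree of $\iv{\kappa+1,\kappa'-1}$.
\item[(L)] The mirror image of {\rm(R)} holds, with records and low records exchanged.
\item[(O)] There are no records of either kind, and every key has finitely many descendants.
\end{itemize}
In each case $T(\prec)$ is a binary tree in which every key has a parent.
As in a finite tree, $i$ has a left child if and only if $i\prec i-1$, and a right child if and only if $i\prec i+1$.
\end{lemma}

\begin{proof}
A stationary subset of $\bZ$ is almost surely empty or unbounded in both directions.
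A record $i$ and a low record $j>i$ would give $i\prec j\prec i$, so the two kinds cannot coexist.

Let $\kappa<\kappa'$ be consecutive records.
The first key of $\iv{\kappa+1,\kappa'}$ is a record, hence equals $\kappa'$.
So $\ell(\kappa')=\kappa$, and the keys in between, if any, form a cell whose first key has parent $\kappa'$.
This gives (R), and (L) is symmetric.

If there are no records of either kind, every key is the first key of a cell.
Every finite interval then lies in a cell, namely that of its first key.
Lemma~\ref{lem:cells} gives (O) and shows that $T(\prec)$ is a binary tree.
In all cases, the descendants of $i$ are the other keys strictly between $\ell(i)$ and $\rho(i)$, which proves the last sentence.
\end{proof}

The description of consecutive records in (R) is deterministic, and holds for orders on any interval.
For the order of appearance of the values of a permutation of $\bZ$, the tree in (R) is by definition the redwood tree of~\cite[Section~2.2]{Cor}.

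\subsection{Mallows trees from exponential clocks}\label{sec:clocks}

Translating the keys multiplies all the clocks $q^{-i}E_i$ by one constant, in law.
So $\prec_q$ is stationary.
Its restrictions to disjoint sets are independent, and the reflection $i\mapsto-i$ exchanges $q$ and $1/q$.
Mirroring a Mallows tree also exchanges $q$ and $1/q$.
We therefore assume $q\leq1$ from now on, and write $[k]=[k]_q$.
In proofs we may take $q>0$, since for $q=0$ the trees are paths and the formulas about them hold with $0^0=1$.

\begin{lemma}\label{lem:clocks}
Let $q>0$ and let $J\subseteq\bZ$ be non-empty, with $\sum_{j\in J}q^j<\infty$.
The first key of $J$ is $k$ with probability $q^k/\sum_{j\in J}q^j$.
Given this event, the order on $J\setminus\{k\}$ has its unconditional law.
\end{lemma}

\begin{proof}
The clock of $j$ is exponential with rate $q^j$.
Given that $k$ rings first, the residual times of the other clocks are independent and exponential, with unchanged rates.
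\end{proof}

By~\cite[Section~7]{EGW} (see also~\cite{AC}), Mallows trees are characterized by the following recursion.
The left subtree of the root of $T_{n,q}$ has size $K$, where
\begin{align}\label{eq:split}
\prob(K=k)=\frac{q^k}{[n]}\qquad(0\leq k<n)\,.
\end{align}
Given $K$, the two subtrees of the root are independent Mallows trees.
Lemmas~\ref{lem:cells} and~\ref{lem:clocks} show that the tree of $\iv{1,n}$ under $\prec_q$ satisfies this recursion.
Hence \textit{the tree of $\iv{1,n}$ is a Mallows tree}, and we take it as our realization of $T_{n,q}$.
Note that listing $\iv{1,n}$ in the order $\prec_q$ does not give a Mallows permutation in general.

\begin{lemma}\label{lem:records}
For $q<1$, the keys of $\bZ$ are records of $\prec_q$ independently with probability $1-q$.
Given the records, the orders on the gaps between them are independent and have their unconditional laws.
\end{lemma}

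\begin{proof}
Apply Lemma~\ref{lem:clocks} to $\{i,i+1,\ldots\}$.
Its first key is its smallest record, and equals $i+k$ with probability $q^k(1-q)$.
Given this key, the orders on its two sides are independent and have their unconditional laws.
Iterate on the right side, and then let $i\to-\infty$.
\end{proof}

For $q<1$, let $T_{\infty,q}$ be the tree of $\bN$, and let $\kappa_1<\kappa_2<\cdots$ be the positive records.
The tree $T_{\infty,q}$ is an infinite rightward path whose left subtrees are independent Mallows trees of geometric size.
By~\cite[Lemma~1.10]{AC}, this is the law of the tree of the Mallows permutation of $\bN$.
We also have
\begin{align}\label{eq:agree}
T_{k,q}\text{ and }T_{\infty,q}\text{ agree down to depth $h$ if }k\geq\kappa_{h+1}\,,\qquad\expec\kappa_{h+1}=\frac{h+1}{1-q}\,.
\end{align}

\subsection{Depths and complete levels}\label{sec:depths}

Let $H(m)=\sum_{k=1}^mq^{k-1}/[k]$.
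We will use the relations
\begin{align}\label{eq:qint}
\frac{1}{[k]}=1-q+\frac{q^k}{[k]}\leq1-q+\frac1k\,,\qquad\log\frac{m}{1+m(1-q)}\leq\log[m]\leq H(m)\leq1+\log m\,.
\end{align}
The bounds on $H$ follow by summing $\log([k+1]/[k])\leq q^{k-1}/[k]\leq1/k$.

For $1\leq i\leq j\leq n$, let $D(i,j)$ be the depth in $T_{n,q_n}$ of the first key of $\iv{i,j}$.
In particular, $D(i,i)$ is the depth of $i$.

\begin{lemma}\label{lem:depth}
Assume~\eqref{eq:regime}.
Uniformly in $i\leq j$,
\begin{align*}
\expec D(i,j)=(1-q_n)i+\log\frac{j}{j-i+1}+\log\frac{n-i+1}{j-i+1}+o(s_n)\,.
\end{align*}
Moreover, $\expec D(i,j)\leq2s_n$ and, for all $t>0$,
\begin{align*}
\prob\big(|D(i,j)-\expec D(i,j)|\geq t\big)\leq4\exp\left(-\frac{t^2}{8s_n+2t}\right)\,.
\end{align*}
\end{lemma}

\begin{proof}
Write $q=q_n$.
The ancestors in question are the keys $k<i$ that are first in $\iv{k,j}$, and the keys $k>j$ that are first in $\iv{i,k}$.
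By Lemma~\ref{lem:clocks}, the event that $k$ is first in $\iv{k,j}$ has probability $1/[j-k+1]$ and is independent of the order on $\iv{k+1,j}$.
So the events of the first family are independent.
Likewise, those of the second family are independent, with probabilities $q^{k-i}/[k-i+1]$.
By~\eqref{eq:qint}, the two counts have means
\begin{align*}
(1-q)(i-1)+q\big(H(j)-H(j-i+1)\big)\qquad\text{and}\qquad H(n-i+1)-H(j-i+1)\,.
\end{align*}
Each mean is at most $s_n$.
Bernstein's inequality, applied to each count with deviation $t/2$, gives the tail bound.

It remains to see that $H(m)$ and $qH(m)$ equal $\log m+o(s_n)$, uniformly in $m\leq n$.
If $b=0$, all three terms are $o(s_n)$.
If $b>0$, then $n(1-q)=O(\log n)$.
Hence $q\to1$, and $H(m)=\log m+O(\log\log n)$ by~\eqref{eq:qint}.
\end{proof}

Call a tree \textit{$h$-complete} if it has $2^h$ vertices at depth $h$.
The empty tree is never $h$-complete.
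The comparison of paths in the next proof is the leftmost-path counterpart of one in~\cite{AC}.

\begin{lemma}\label{lem:complete}
For $h\geq0$ and $m\geq1$, including $m=\infty$ if $q<1$,
\begin{align*}
\prob\big(T_{m,q}\text{ is not $h$-complete}\big)\leq\exp\Big(-(1-c_*)\big(\log[m]-h/c_*\big)\Big)\,.
\end{align*}
\end{lemma}

\begin{proof}
By~\eqref{eq:agree} we may take $m$ finite.
The number $Z_m$ of vertices on the leftmost path counts the keys $k\leq m$ that are first in $\iv{1,k}$.
Therefore $\phi_h(m)=\prob(\lv^h\in T_{m,q})=\prob(Z_m>h)$ is non-decreasing in $m$.

We claim that $\prob(u\in T_{m,q})\geq\phi_h(m)$ for every word $u$ of length $h$.
Let $K$ be the size of the left subtree of the root.
By~\eqref{eq:split}, it is stochastically smaller than $m-1-K$.
So, whatever the first letter of $u$, induction on $h$ gives $\prob(u\in T_{m,q})\geq\expec\phi_{h-1}(K)=\phi_h(m)$.

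The variable $Z_m$ is a sum of independent indicators, with mean $H(m)$.
The probability in the statement is thus at most
\begin{align*}
2^h\prob(Z_m\leq h)\leq(2/c_*)^h\,\expec c_*^{Z_m}\leq(2/c_*)^he^{-(1-c_*)H(m)}\,.
\end{align*}
We conclude using $\log(2/c_*)=(1-c_*)/c_*$ and~\eqref{eq:qint}.
\end{proof}

\section{The almost-sure local limit}\label{sec:as}

We first identify the law of $Y_q$.
We then estimate sums over subtrees, and deduce Theorem~\ref{thm:conv}.

\subsection{Distribution of the limit}\label{sec:dist}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
The mirror symmetry was noted in Section~\ref{sec:clocks}.
An interval of length $k$ is a cell when its two neighbours come first, in either order.
Applying Lemma~\ref{lem:clocks} twice, this has probability
\begin{align*}
\frac{1}{[k+2]}\cdot\frac{q^k}{[k+1]}+\frac{q^{k+1}}{[k+2]}\cdot\frac{1}{[k+1]}=p_k\,,
\end{align*}
and given this event the tree of the interval is distributed as $T_{k,q}$.
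If the left subtree of $t$ has size $j$, then $Y_q^0=t$ exactly when $\iv{-j,k-1-j}$ is a cell with tree $t$.
This proves~\eqref{eq:fringe}.

For $q=1$, we have $\prob(\rho(0)>k)=\prob(\ell(0)<-k)=1/(k+1)$, so the order is of type (O).

For $q<1$, Lemma~\ref{lem:records} shows that the order is of type (R), and that the left subtrees are independent Mallows trees given the records.
The consecutive records $\kappa<0\leq\kappa'$ satisfy
\begin{align*}
\prob(\kappa=-i-1,\kappa'=j)=q^{i+j}(1-q)^2\qquad(i,j\geq0)\,.
\end{align*}
So their gap has size $k$ with probability $(k+1)q^k(1-q)^2$, and given its size, $0$ is uniform in $\iv{\kappa+1,\kappa'}$.
The other gaps have independent geometric sizes.
\end{proof}

Given that $0$ is a record, $Y_q^0$ is distributed as $T_{\infty,q}$ by Lemma~\ref{lem:records}.
Hence $\sum_kp_k=q$ and, for bounded measurable $g$,
\begin{align}\label{eq:mean}
\expec g(Y_q^0)=\sum_{k\geq1}p_k\,\expec g(T_{k,q})+(1-q)\,\expec g(T_{\infty,q})\,.
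\end{align}
Here and below, terms with a factor $1-q$ are omitted when $q=1$.

\subsection{Sums over subtrees}\label{sec:sums}

In this subsection, $g$ is a function on rooted binary trees with values in $[0,1]$, which depends only on the vertices of depth at most $h$.
We set $G(T)=\sum_{v\in T}g(T^v)$ and $\gamma=\expec g(Y_q^0)$.
The main point is that the following bound depends on neither $n$ nor $q$.

\begin{prop}\label{prop:mean}
For all $n\geq0$ and $q\in[0,1]$, we have $|\expec G(T_{n,q})-n\gamma|\leq h+3$.
\end{prop}

\begin{proof}
We may assume $n\geq1$.
Let $g_k=\expec g(T_{k,q})$, and let $e_k$ be the expected number of cells of length $k$ in $\iv{1,n}$.
By Lemma~\ref{lem:clocks}, an interval conditioned to be a cell carries a Mallows tree.
Therefore
\begin{align*}
\expec G(T_{n,q})=\sum_{k=1}^ne_kg_k\,,\qquad\sum_{k=1}^ne_k=n\,,\qquad e_n=1\,.
\end{align*}
For $k<n$, each of the $n-k-1$ intervals of length $k$ that avoid $1$ and $n$ is a cell with probability $p_k$.
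The leftmost and rightmost intervals are cells with probabilities $q^k/[k+1]$ and $1/[k+1]$.
Using~\eqref{eq:qint}, we obtain
\begin{align*}
e_k=(n-k-1)p_k+\frac{1+q^k}{[k+1]}=np_k+(1-q)+\big([k+2]-k-1\big)p_k\,.
\end{align*}
Define $\nu_k=e_k-(1-q)-np_k$ for $k\leq n$, and $\nu_k=-np_k$ for $k>n$.
By~\eqref{eq:mean},
\begin{align}\label{eq:two terms}
\expec G(T_{n,q})-n\gamma=\sum_{k\geq1}\nu_kg_k+(1-q)\sum_{k=1}^n(g_k-g_\infty)\,.
\end{align}

We have $\sum_k\nu_k=n-n(1-q)-nq=0$.
For $k<n$ we have $\nu_k\leq p_k$, because $[k+2]\leq k+2$.
Also $\nu_n\leq1$, and $\nu_k\leq0$ for $k>n$.
So the positive and negative parts of $\nu$ have the same mass, which is at most $2$.
The first term of~\eqref{eq:two terms} is thus at most $2$ in absolute value.

By~\eqref{eq:agree}, we have $|g_k-g_\infty|\leq\prob(\kappa_{h+1}>k)$.
The second term is thus at most $(1-q)\expec\kappa_{h+1}=h+1$ in absolute value.
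\end{proof}

We now expose the splits of the tree successively, as McDiarmid and Hayward~\cite{MH} did for Quicksort.
Proposition~\ref{prop:mean} makes the martingale increments bounded.

\begin{prop}\label{prop:concentration}
For all $n\geq1$, $q\in[0,1]$ and $t\geq0$,
\begin{align*}
\prob\Big(\big|G(T_{n,q})-\expec G(T_{n,q})\big|>5(h+3)t\sqrt{n}\Big)\leq2e^{-2t^2}\,.
\end{align*}
\end{prop}

\begin{proof}
Visit the $n$ vertices in depth-first order from the root, and reveal at each of them the size of its left subtree.
At every stage, the unexplored subtrees are conditionally independent Mallows trees of known sizes.

Consider the step at a vertex $u$ whose subtree has size $m$, and let $K$ be the revealed value.
Split the conditional expectation of $G$ after this step into three parts.
The strict descendants of $u$ form Mallows trees of sizes $K$ and $m-1-K$, so their contribution is within $2(h+3)$ of $(m-1)\gamma$.
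The vertex $u$ and its ancestors within distance $h$ contribute between $0$ and $h+1$.
The contribution of all other vertices does not depend on $K$.

Given the past, each increment of the Doob martingale of $G$ thus lies in an interval of length $4(h+3)+h+1\leq5(h+3)$.
The Azuma--Hoeffding inequality completes the proof.
\end{proof}

\subsection{Local limit for all parameters}\label{sec:local limit}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
By symmetry, it suffices to prove~\eqref{eq:bias} and~\eqref{eq:tail} for $q\leq1$.
Given an $r$-test $f$, take $h=2r$ and
\begin{align*}
g(T)=2^{-r}\sum_{v\in T\text{ of depth }r}f\big(B_r(v,T)\big)\,.
\end{align*}
If $w$ is the $r$-th ancestor of $v$, then $B_r(v,T)=B_r(v,T^w)$.
Fewer than $2^r$ vertices of a finite tree have no $r$-th ancestor, so
\begin{align*}
0\leq nA_f(T_{n,q})-2^rG(T_{n,q})\leq2^r\,.
\end{align*}
In $Y_q$, every vertex $v$ has an $r$-th ancestor $w(v)$.
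By stationarity,
\begin{align*}
2^r\gamma=\sum_{v\in\bZ}\expec\big[f(B_r(v,Y_q));\,w(v)=0\big]=\sum_{v\in\bZ}\expec\big[f(B_r(0,Y_q));\,w(0)=-v\big]=\mu_f(q)\,.
\end{align*}
Since $2^r(2r+3)+2^r=C_r$, Propositions~\ref{prop:mean} and~\ref{prop:concentration} yield~\eqref{eq:bias} and~\eqref{eq:tail}.

Take $t=\sqrt{\log n}$ in~\eqref{eq:tail} and apply the Borel--Cantelli lemma to the countably many indicator tests.
Under any coupling, almost surely, $A_f(T_{n,q_n})-\mu_f(q_n)\to0$ for all tests $f$.
By~\eqref{eq:bias}, the function $\mu_f$ is a uniform limit of the functions $q\mapsto\expec A_f(T_{n,q})$, which are continuous on $[0,\infty]$.
So $\mu_f$ is continuous, and the convergence follows when $q_n\to q$.

Finally, let $f$ indicate that the centre has a left child.
Then $\mu_f(q)=\prob(0\prec_q-1)=q/(1+q)$, and $\mu_f(q_n)$ converges only if $q_n$ does.
\end{proof}

Both rates are optimal.
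If $f$ indicates that the centre has no parent, then $A_f(T_{n,q})=1/n$ and $\mu_f(q)=0$.
For the fluctuations, fix $q\in(0,1]$.
The number $N$ of subtrees of size $3$ is $(p_3+o(1))n$ in probability, by Section~\ref{sec:sums}.
Given everything but the shapes of these subtrees, the number of leaves is a constant plus a binomial variable with parameters $N$ and $q/[3]$.
So the proportion of leaves fluctuates on the scale $1/\sqrt{n}$.

\section{The range of the local limit}\label{sec:range}

Throughout this section we work under the assumptions of Theorem~\ref{thm:range}.
We abbreviate $q=q_n$, $r=r_n$, $T=T_{n,q}$ and $Y=Y_q$, and build both trees from the same clocks.
Take $V=\lceil nU\rceil$, with $U$ independent of the clocks.
By stationarity, $B_r(V,Y)$ is distributed as $B_r(0,Y)$.
An event holds \textit{with high probability} (w.h.p.) if its probability tends to $1$.

\subsection{The two ends of the tree}

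Write $X_n\approx y$ if $X_n/s_n-y\to0$ in probability.
Lemma~\ref{lem:depth} gives
\begin{align}\label{eq:depths}
D(V,V)\approx aU+2b\,,\qquad D(V,n)\approx aU\,,\qquad D(1,V)\approx0\,.
\end{align}
The first key $W$ of $\iv{V,n}$ is the vertex where the ancestral line of $V$ meets the rightmost path of $T$.
It is at distance $D(V,V)-D(V,n)\approx2b$ from $V$.
Consequently, for $y\geq a$,
\begin{align}\label{eq:spine}
\text{a vertex of the rightmost path at depth }\approx y\text{ is at distance }\approx2b+y-aU\text{ from }V\,.
\end{align}

Suppose for the rest of this subsection that $a>0$.
Let $\kappa_1<\cdots<\kappa_M$ be the records of the order on $\bZ$ that lie in $\iv{1,n}$.
By Lemma~\ref{lem:records}, we have $M\approx a$, and $\kappa_1<V\leq\kappa_M$ w.h.p.
These records are the first $M$ vertices of the rightmost path of $T$.
The trees $T$ and $Y$ induce the same tree on $\iv{\kappa_1,\kappa_M}$.
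In both, the other vertices are reached through $\kappa_1$ or lie in the right subtree of $\kappa_M$.

Fix $\epsilon\in(0,1/2)$ and set $h=\lfloor(1-\epsilon)c_*bs_n\rfloor$.

\begin{lemma}\label{lem:ends}
Let $a>0$.
W.h.p., every record within distance $r$ of $V$ in $Y$ has an $h$-complete right subtree in $Y$.
If also $b>0$, then w.h.p.\ the right subtree of $\kappa_M$ in $T$ is $h$-complete.
\end{lemma}

\begin{proof}
If $b=0$, then $h=0$, and the claim only says that records have a right child in $Y$.
Let $b>0$.
Then $1-q$ has order $(\log n)/n$, and $h\sim(1-\epsilon)c_*\log n$.
By~\eqref{eq:qint} and Lemma~\ref{lem:complete}, for large $n$,
\begin{align*}
\prob\big(T_{m,q}\text{ is not $h$-complete}\big)\leq n^{-\epsilon/2}\qquad\text{for all }n/\log^2n\leq m\leq\infty\,.
\end{align*}

W.h.p., the interval $[-n\log n,n\log n]$ contains order $\log^2n$ records on each side of $\iv{1,n}$.
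Since $r=O(\log n)$, it then contains all the records within distance $r$ of $V$.
Given that a key is a record, its right subtree is distributed as $T_{\infty,q}$.
So the expected number of records in this interval whose right subtree is not $h$-complete is $O(n^{-\epsilon/2}\log^2n)$.
This proves the first claim.

The right subtree of $\kappa_M$ in $T$ is the tree of $\iv{\kappa_M+1,n}$.
By Lemma~\ref{lem:records}, it is a Mallows tree given the records.
Its size is below $n/\log^2n$ with probability $O(1/\log n)$, and the second claim follows.
\end{proof}

\subsection{The total variation distance}

\begin{prop}\label{prop:upper}
We have $\limsup_n\prob\big(B_r(V,T)\neq B_r(V,Y)\big)\leq\Delta$.
\end{prop}

\begin{proof}
Let first $a=0$.
If $x>2$, then $\Delta=1$ and there is nothing to prove.
If $x<2$, then by~\eqref{eq:depths}, w.h.p.\ the $r$-th ancestor of $V$ in $T$ exists and has depth larger than $D(1,V)$ and $D(V,n)$.
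Its subtree then contains neither $1$ nor $n$, so it is also a cell of the order on $\bZ$.
By Lemma~\ref{lem:cells}, the two balls agree.

Let now $a>0$.
On the events of Lemma~\ref{lem:ends}, and when $\kappa_1<V\leq\kappa_M$, the balls agree as soon as
\begin{align*}
r\leq d_n(V,\kappa_1)\qquad\text{and}\qquad r\leq d_n(V,\kappa_M)+h\,.
\end{align*}
By~\eqref{eq:depths} and~\eqref{eq:spine}, we have $d_n(V,\kappa_1)\approx2b+aU$ and $d_n(V,\kappa_M)\approx2b+a(1-U)$.
The upper limit is therefore at most
\begin{align*}
\prob\Big(2b+\min\big\{aU,\,a(1-U)+(1-\epsilon)c_*b\big\}\leq x\Big)\,.
\end{align*}
As $a>0$, this tends to $\Delta$ when $\epsilon\to0$.
\end{proof}

For the lower bound we use a theorem of Devroye~\cite{Dev86}: the number of complete levels of $T_{m,1}$, divided by $\log m$, converges in probability to $c_*$.
We transfer it to Mallows trees with the bound
\begin{align}\label{eq:tv}
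\dtv(T_{m,q},T_{m,1})\leq(1-q)\,m\,(1+2\log m)\,.
\end{align}
To prove~\eqref{eq:tv}, let $S(t)=\sum_{v\in t}|t^v|$, which is $|t|$ plus the sum of all depths.
Since $q^k/[j]\geq q^j/j$ for $k<j$, the recursion~\eqref{eq:split} gives
\begin{align*}
\prob(T_{m,q}=t)\geq q^{S(t)}\prob(T_{m,1}=t)\geq\big(1-(1-q)S(t)\big)\prob(T_{m,1}=t)\,.
\end{align*}
So the distance is at most $(1-q)\expec S(T_{m,1})$.
By Lemma~\ref{lem:depth}, each key of $T_{m,1}$ has mean depth at most $2\log m$, and~\eqref{eq:tv} follows.

\begin{prop}\label{prop:lower}
We have $\liminf_n\dtv\big(B_r(V,T),B_r(V,Y)\big)\geq\Delta$.
\end{prop}

\begin{proof}
We may assume $x>2b$, since otherwise $\Delta=0$.
If $a=0$, then w.h.p.\ $V$ has fewer than $r$ ancestors in $T$.
This never happens in $Y$, so the distance tends to $1$.

Let $a>0$.
Take $\epsilon<x-2b$ and $k=\lceil(2b+\epsilon)s_n\rceil$, so that $k\leq r$ for large $n$.
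Call a ball of radius $r$ \textit{defective} in either of the following cases.
\begin{itemize}
\item Its centre has fewer than $r$ ancestors.
\item Descending along right edges from the $k$-th ancestor of the centre, one meets a vertex $z$ within distance $r-h-1$ of the centre whose right subtree is not $h$-complete.
\end{itemize}
Both conditions can be read from the ball.

When $\kappa_1<V\leq\kappa_M$, the key $W$ is a record, and the path from $V$ to $W$ is the same in both trees.
W.h.p.\ this path has length at most $k$.
In $Y$, the $k$-th ancestor of $V$ is then a record, and so is every candidate for $z$.
By Lemma~\ref{lem:ends}, w.h.p.\ $B_r(V,Y)$ is not defective.

In $T$, if the $k$-th ancestor of $V$ exists, then w.h.p.\ it lies on the rightmost path, at or above $W$.
We now choose $z$ on this path.
If $b=0$, take $z=n$, whose right subtree is empty.
If $b>0$, let $m=\lfloor n^{1-2\epsilon}\rfloor$ and let $z$ be the first key of $\iv{n-m+1,n}$.
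Given $z$, its right subtree is a Mallows tree of size less than $m$.
By~\eqref{eq:tv}, it is within $o(1)$ in total variation of the tree of the same size with $q=1$, and the latter can be coupled to lie inside $T_{m,1}$.
Since $h/\log m\to c_*(1-\epsilon)/(1-2\epsilon)>c_*$, Devroye's theorem shows that w.h.p.\ the right subtree of $z$ is not $h$-complete.

In both cases, Lemma~\ref{lem:depth} shows that $z$ has depth $\approx a+2\epsilon b$.
So w.h.p.\ it lies below $W$, and~\eqref{eq:spine} gives
\begin{align*}
d_n(V,z)+h+1\approx2b+a(1-U)+2\epsilon b+(1-\epsilon)c_*b\,.
\end{align*}
Together with~\eqref{eq:depths}, this shows that $B_r(V,T)$ is defective with probability at least
\begin{align*}
\prob\Big(2b+\min\big\{aU,\,a(1-U)+c_*b+2\epsilon\big\}<x\Big)-o(1)\,.
\end{align*}
Letting $\epsilon\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
The first claim follows from Propositions~\ref{prop:upper} and~\ref{prop:lower}.
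If $x>2b$, then $\Delta>0$.
So for suitable tests, the bounded variables $A_{f_n}(T)-\mu_{f_n}(q)$ have means that do not tend to $0$, and they cannot converge to $0$ in probability.

Suppose that $x\leq2b$.
Fix $k$, let $m=\lfloor n/k\rfloor$, and let $T_1,\ldots,T_k$ be the trees of the first $k$ consecutive intervals of length $m$.
Replacing $n$ by $m$, with $q$ and $r$ unchanged, replaces $(a,b,x)$ by $(a/k,b,x)/(a/k+b)$.
This preserves the conditions $x\leq2b$ and $(a,x)\neq(0,2)$.
So Proposition~\ref{prop:upper} applies with $\Delta=0$ to $T$ and to each $T_j$.
Hence both $A_{f_n}(T)$ and $\frac1k\sum_jA_{f_n}(T_j)$ are within $o(1)$ in $L^1$ of $\frac1n\sum_{v=1}^nf_n(B_r(v,Y))$.

The variables $A_{f_n}(T_j)$ are independent, take values in $[0,1]$ and have mean $\mu_{f_n}(q)+o(1)$.
Therefore $\limsup_n\expec|A_{f_n}(T)-\mu_{f_n}(q)|\leq k^{-1/2}$, and we let $k\to\infty$.
\end{proof}

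\section{The limit swap}\label{sec:swap}

This section concerns general permutations, and relies only on Section~\ref{sec:orders}.

\subsection{The criterion}

The difficulty is that the parent of a key may be arbitrarily far from it, in which case no bounded window determines it.
Let $\alpha$ and $\beta$ be the probabilities that $0$ is a record and a low record of $\prec$, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:swap}]
The type in Lemma~\ref{lem:types} is invariant under translations, so $\alpha\beta=0$ for ergodic orders.

\medskip

Assume (ii).
By symmetry we may take $\beta=0$.
By Skorokhod's representation theorem, we may suppose that almost surely, on each finite interval, $\prec^n$ agrees with $\prec$ for all large $n$.
Note that $(0,T(\prec^n))$ is $\bst{\sigma_n}$ pointed at a uniform vertex.
We claim that each fixed key $i$ has, w.h.p., the same parent in $T(\prec^n)$ as in $T(\prec)$.

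Since $\beta=0$, the key $\ell(i)$ is finite, and so it is eventually the same for both orders.
If $\rho(i)$ is finite too, the parents eventually agree.
If $\rho(i)=+\infty$, the parent of $i$ in $T(\prec)$ is $\ell(i)$.
Fix $K$.
For large $n$, the parents can then differ only if, in $T(\prec^n)$, the key $i$ is the left child of a key $j>i+K$.

Such a key $j$ precedes the $K$ keys immediately to its left.
Each key has at most one left child.
So the probability of the last event is at most the proportion of values of $\sigma_n$ that appear before the $K$ values immediately below them.
This proportion tends to $\prob(\ell(0)<-K)$, which tends to $\beta=0$ as $K\to\infty$.
The claim follows.

The ball $B_r(0,T(\prec))$ is almost surely finite, so w.h.p.\ all its edges are edges of $T(\prec^n)$, with the same orientations and labels.
Every key has a parent in $T(\prec)$.
In both trees, the existence of the children of $i$ is decided by the order on $\iv{i-1,i+1}$.
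Hence w.h.p.\ no vertex at distance less than $r$ from $0$ has an extra neighbour in $T(\prec^n)$.
The two balls then agree, which proves (i).

\medskip

Assume now that $\delta:=\min\{\alpha,\beta\}/2>0$.
Let $f_r$ indicate that the centre is a left child and that its right subtree has a vertex at distance $r$ from it.
By Lemma~\ref{lem:types}, no left child in $T(\prec)$ has an infinite right subtree.
So $\expec f_r(B_r(0,T(\prec)))\to0$ as $r\to\infty$.
To disprove (i), it suffices to build permutations $\sigma_m$ converging to $\prec$ such that
\begin{align}\label{eq:zigzag}
\liminf_{m\to\infty}A_{f_r}(\bst{\sigma_m})\geq\delta^2/4\qquad\text{for every }r\,.
\end{align}

Call an order on $\iv{1,m}$ \textit{high} if it has at least $\delta m$ records, and \textit{low} if it has at least $\delta m$ low records.
The restriction of $\prec$ to $\iv{1,m}$ has at most $m$ records, and at least $\alpha m$ on average.
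So it is high with probability at least $\delta$.
Likewise, it is low with probability at least $\delta$.

For $m\geq2/\delta$, choose a list of $N=N(m)$ orders on $\iv{1,m}$ whose empirical distribution is within $1/m$ in total variation of the law of this restriction.
Take two copies of the list.
Form $\lceil\delta N/2\rceil$ disjoint pairs, each made of a high order from the first copy and a low order from the second.
Place all $2N$ orders on consecutive intervals of length $m$, with each paired low order immediately to the right of its partner.

Let $k=\lceil\delta m\rceil$.
In each pair, let $x_1<\cdots<x_k$ be the $k$ smallest records of the high order, and let $y_1>\cdots>y_k$ be the $k$ largest low records of the low order.
Each of these two lists is in order of insertion.
We can therefore merge the two orders so that these keys are inserted in the order
\begin{align*}
y_1,\,x_1,\,y_2,\,x_2,\,\ldots,\,y_k,\,x_k\,.
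\end{align*}
Extend the result arbitrarily to a total order on all $2Nm$ keys, and let $\sigma_m$ list the keys in that order.
A fixed window around a uniform key lies in a single interval w.h.p.
By the choice of the list and stationarity, $\sigma_m$ converges to $\prec$.

Let $2\leq i<k$.
In the order of $\sigma_m$, we have $\ell(x_i)=x_{i-1}$.
The keys of the high interval to the right of $x_i$ come after $x_i$.
So do the keys of the low interval to the left of $y_i$, because the first of them is $y_{i+1}$.
Hence $\rho(x_i)=y_i$.
As $y_i$ comes after $x_{i-1}$, the key $x_i$ is the left child of $y_i$.
Its right subtree contains $x_{i+1},\ldots,x_k$, so $f_r$ equals $1$ at $x_i$ whenever $2\leq i\leq k-2^r$.
Summing over the pairs gives~\eqref{eq:zigzag}.
\end{proof}

\subsection{Regenerative permutations}

\begin{proof}[Proof of Corollary~\ref{cor:regen}]
Let $\varphi$ be a function of the order on a finite window around $0$.
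In the two-sided concatenation of $(\pi_k)_{k\in\bZ}$, without bias, let $Z_k$ be the sum of the values of $\varphi$ seen from the keys of block $k$.
The sequence $(Z_k,|\pi_k|)$ is stationary, ergodic and integrable.
By Birkhoff's theorem, almost surely,
\begin{align*}
\frac{Z_1+\cdots+Z_N}{|\pi_1|+\cdots+|\pi_N|}\longrightarrow\frac{\expec Z_0}{\expec|\pi_0|}=\expec\varphi(\prec^*)\,.
\end{align*}
It also gives $|\pi_N|=o(N)$, so the last incomplete block of $(\Pi(1),\ldots,\Pi(n))$ is negligible.
Thus, almost surely, these sequences, relabelled increasingly by $\iv{1,n}$, converge to $\prec^*$.

Every key is preceded by the keys of the previous block, so $\prec^*$ has no low record and Theorem~\ref{thm:swap} applies.
The largest key of each block is a record.
So $\prec^*$ is of type (R), and its tree is the redwood tree of $\Pi^*$.
\end{proof}

Consider any positive recurrent regenerative permutation in the sense of~\cite[Definition~1.1]{PT}.
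After a finite initial block, which does not affect local averages, its blocks form a stationary sequence with finite mean length.
If this sequence is not ergodic, the corollary applies to each of its ergodic components.
So the trees converge locally almost surely in every case, the limiting law being that of the component.

With infinite mean, a limit need not exist.
Take independent blocks, of class $k\geq1$ with probability $2^{-k}$.
A block of class $k$ has size $2^{k^2}$, and is increasing for even $k$ and decreasing for odd $k$.
The events ``the first block of class at least $k$ has class $k$'' are independent and have probability $1/2$.
Almost surely, for large $k$, that block is among the first $3^k$.
Since $3^k2^{(k-1)^2}=o(2^{k^2})$, blocks of either parity infinitely often contain almost all the keys seen so far.
The proportion of left children thus has lower limit $0$ and upper limit $1$.

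\section{The other topologies}\label{sec:other}

We return to Mallows trees and prove Theorems~\ref{thm:rooted}, \ref{thm:ghp} and~\ref{thm:ssc}, in this order.

\subsection{Rooted limit}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
If $q=1$, then $[n]_{q_n}\to\infty$ by~\eqref{eq:qint}, and Lemma~\ref{lem:complete} applies.
If $q<1$, then by~\eqref{eq:agree} the trees $T_{n,q_n}$ and $T_{\infty,q_n}$ agree down to depth $h$ w.h.p.
The left subtrees of $T_{\infty,q_n}$ are independent, and each equals $t$ with probability $q_n^{|t|}(1-q_n)\prob(T_{|t|,q_n}=t)$.
This converges to the corresponding probability for $T_{\infty,q}$.
\end{proof}

\subsection{Metric limit}

The following criterion reduces convergence to a segment to a statement about depths.

\begin{lemma}\label{lem:segment}
Let $T_n$ be a binary search tree on $\iv{1,n}$ in which key $i$ has depth $D_i$, and let $c_n>0$.
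If $\eta_n:=\max_i|D_i/c_n-i/n|\to0$, then $(T_n,d_n/c_n)$, with the uniform measure, converges to $[0,1]$ in the GHP topology.
\end{lemma}

\begin{proof}
For $i\leq j$, the highest vertex $k$ on the path from $i$ to $j$ satisfies $k\geq i$.
Since
\begin{align*}
D_j-D_i\leq d_n(i,j)=D_i+D_j-2D_k\,,
\end{align*}
we get $|d_n(i,j)/c_n-(j-i)/n|\leq4\eta_n$.
As in~\cite[Lemma~4.1]{Cor}, match $i$ with the interval $[(i-1)/n,i/n]$.
This correspondence has distortion at most $4\eta_n+2/n$ and carries a coupling of the two measures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ghp}]
For $i\leq j$, we have $d_n(i,j)=D(i,i)+D(j,j)-2D(i,j)$.
Take $V_i=\lceil nU_i\rceil$.
By Lemma~\ref{lem:depth}, for $i\neq j$ the ratio $d_n(V_i,V_j)/s_n$ converges in probability to
\begin{align*}
(aU_i+2b)+(aU_j+2b)-2a\min\{U_i,U_j\}=a|U_i-U_j|+4b\,.
\end{align*}

If $b=0$, then $\expec D(i,i)/s_n=i/n+o(1)$ uniformly in $i$.
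The probability that some $D(i,i)$ deviates from its mean by $\epsilon s_n$ is at most $4n\exp(-\epsilon^2s_n/(8+2\epsilon))$.
This is summable because $s_n/\log n\to\infty$.
We conclude with the Borel--Cantelli lemma and Lemma~\ref{lem:segment}.

Let $b>0$, and suppose that $(T_{n,q_n},d_n/c_n)$ converges in distribution to a compact space.
Lemma~\ref{lem:depth} with $t=5s_n$ shows that the height is at most $7s_n$ w.h.p.
So the limit is a point if $c_n/s_n$ is unbounded.
Suppose instead that $c_n\leq Cs_n$ for all $n$.
For every $k$, the rescaled tree then contains w.h.p.\ $k$ points at mutual distances at least $3b/C$.
This property is closed in the GHP topology, so the limit has it for every $k$, contradicting compactness.
\end{proof}

\subsection{Subtree size limit}

\begin{proof}[Proof of Theorem~\ref{thm:ssc}]
If $\lambda<\infty$, then $q_n^k=(1+o(1))e^{-\lambda k/n}$ uniformly in $k\leq n$.
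Consider a subtree of size $m$ with $m/n\to y>0$, and let $K$ be the size of its left subtree.
By~\eqref{eq:split}, the ratio $K/n$ converges to the law with density proportional to $e^{-\lambda z}$ on $[0,y]$.
Subtrees at the same depth are independent given their sizes, and $\psi_\lambda$ is almost surely positive.
The result follows by induction on the depth.

If $\lambda=\infty$, then~\eqref{eq:split} shows that every left subtree has expected size at most $1/(1-q_n)=o(n)$.
So for each fixed $k$, all but $o(n)$ vertices descend from $\rv^k$, in probability.
\end{proof}

\section{Discussion}

We end with two complements and two questions.

\subsection{Complements}

The three other limits of~\cite{Cor} also hold almost surely in the setting of Corollary~\ref{cor:regen}.
The tree of the first $N$ blocks is eventually complete, and all later keys hang below the end of its rightmost path, which has at least $N$ vertices.
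This gives the rooted limit $\bst{\Pi}$ and the subtree size limit $\psi_\infty$.
The depth of a key differs from the number of records in the previous blocks by at most the size of its own block.
By Birkhoff's theorem, the $i$-th smallest key thus has depth $\alpha i+o(n)$, uniformly in $i\leq n$.
Here $\alpha>0$ is the mean number of records of $\pi_1$ divided by $\expec|\pi_1|$.
Lemma~\ref{lem:segment} then gives the GHP limit $[0,1]$ at scale $\alpha n$.

All our local convergence statements remain true when orientations and labels are forgotten, but the converse statements use them.
Without them, $Y_q$ and $Y_{1/q}$ have the same law, and the proportion of leaves $p_1=q/(1+q+q^2)$ is strictly increasing on $[0,1]$.
So the graphs $T_{n,q_n}$ converge locally if and only if $\min\{q_n,1/q_n\}$ converges.

\subsection{Open problems}

Theorem~\ref{thm:range} locates the cutoff at $2\log n$ when $a=0$, but does not describe its window.
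It would be interesting to know the profile inside the window, and how it changes with $n(1-q_n)$.

Theorem~\ref{thm:range} also treats one sequence of tests at a time.
One could ask instead for which radii the empirical distribution of the balls is close in total variation to the law of $B_{r_n}(0,Y_{q_n})$.
Since the empirical distribution has at most $n$ atoms, we expect a much smaller threshold, governed by the entropy of the limiting ball.

\end{document}
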